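\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ep}{\epsilon}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\St}{\mathrm{St}}
\newcommand{\US}{\mathrm{US}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
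\numberwithin{equation}{subsection}

\title[Counting Eisenstein newforms of weight $k$]{Counting Eisenstein newforms of weight $k$: Merel's criterion at every odd prime, and rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $N\equiv 1\pmod p$ be prime. We count the newforms of weight $k>2$ and level $N$ that are Eisenstein modulo $p$. Wake and Deo gave a criterion for there to be exactly one, assuming that $\zeta(1-k)$ is a $p$-adic unit and, for its numerical form, Vandiver's conjecture. We prove the numerical criterion for all $(k,p,N)$, and for Eisenstein series with character. At irregular primes this determines the density of levels with exactly one such form. We also prove a criterion for rank two, in terms of the second derivative of the Mazur--Tate element and a R\'edei symbol, and the $R=\bT$ theorem expected by Wake.
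\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}
Mazur asked how many cusp forms of weight $2$ and prime level $N$ are congruent modulo $p$ to the Eisenstein series \cite[II.19]{Maz}. Merel found a numerical criterion for there to be exactly one \cite{Mer}, and Lecouturier found one for there to be exactly two \cite{Lec}. They say that a Mazur--Tate element vanishes to order one and two, respectively. Lang, M\"uller and Palvannan recently reproved both \cite{LMP}. Calegari--Emerton \cite{CE} and Wake--Wang-Erickson \cite{WWE} approached the question through Galois deformations.

Wake \cite[Theorem 1.2.4]{Wak} treated even weight $k>2$ and $p\mid N-1$, assuming that $\zeta(1-k)$ is a $p$-adic unit. He proved that the cuspidal Hecke algebra $\bT^0$ has rank one if and only if the Mazur--Tate element has non-zero derivative and the Eisenstein ideal $I^0$ is principal. He predicted that principality is detected by a cyclotomic unit. Deo \cite{Deo} proved this prediction, assuming also Vandiver's conjecture for $p$.

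We remove both assumptions. The right objects to count are newforms, and for these the same criterion holds at every odd prime. We then go on to rank two.

\subsubsection{Ramanujan's prime}
Take $k=12$ and $p=691$. The earlier results do not apply, because $691$ divides $\zeta(-11)$. The form $\Delta$ now contributes to $\bT^0$ at every level, so a congruence with some cusp form need not involve a newform. Our results show that every prime $N\equiv1\pmod{691}$ carries an Eisenstein newform of weight $12$, and that it is unique for a set of such $N$ of relative density exactly $(690/691)^3$.

\subsection{Eisenstein newforms of weight $k$}
In this introduction, $k\ge4$ is even, $p$ is an odd prime, and $N\equiv1\pmod p$ is prime. Fix a surjection $\log_N:\F_N^\times\to\F_p$. We consider three invariants:
\begin{itemize}
\item $r$ is the number of newforms $f\in S_k(\Gamma_0(N),\bar\Q_p)$ with $a_\ell(f)\equiv1+\ell^{k-1}$ for all primes $\ell\ne N$;
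\item $v$ is the valuation of $L(1-k,\theta)\in\Q_p(\zeta_p)$, where $\theta$ has conductor $N$ and order $p$, and a uniformizer has valuation $1$;
\item $\lambda=\sum_{a=1}^{p-1}a^{k-2}\log_N(1-z^a)\in\F_p$, where $z\in\F_N^\times$ has order $p$.
\end{itemize}
Under Wake's assumption, $r$ is the rank of $\bT^0$ (Remark \ref{rem:old}).

When $(p-1)\nmid k$, the Mazur--Tate element $\xi=-\frac{N^{k-1}}{k}\sum_{a=1}^{N-1}B_k(a/N)[a]$ lies in $\Lambda=\Z_p[\F_N^\times\otimes\Z_p]$ \cite[\S4.1]{Wak}. Define $\xi',\xi''\in\F_p$ by writing its image under $[a]\mapsto\exp(\ep\log_Na)\in\F_p[\ep]/(\ep^3)$ as $\xi'\ep+\frac12\xi''\ep^2$. Since $\theta(\xi)=L(1-k,\theta)$, we have $v=1$ exactly when $\xi'\ne0$, and $v=2$ exactly when $\xi'=0\neq\xi''$.

\subsubsection{Rank one}

\begin{thm}\label{thm:one}
If $(p-1)\mid k$ and $p^2\nmid N-1$, then $r=0$. Otherwise $r\ge1$. In all cases,
\[
r=1\quad\Longleftrightarrow\quad v=1\ \text{ and }\ \lambda\ne0 .
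\]
\end{thm}

Theorem \ref{thm:general} extends this to Eisenstein series with character and to odd weights. The existence assertion overlaps with \cite{BM,GP}.

For example, let $(k,p,N)=(4,3,19)$. Then $L(-3,\theta)=70+248\,\theta(2)$ has norm $3\cdot16348$, and $\lambda=\log_{19}3\neq0$. Hence $r=1$.

Let $\Cl^{(j)}$ be the $\omega^j$-part of the $p$-class group of $\Q(\zeta_p)$, where $\omega$ is the mod-$p$ cyclotomic character.

\begin{cor}\label{cor:density}
Suppose that $p$ divides the numerator of $\zeta(1-k)$. If $\Cl^{(1-k)}$ is cyclic and $\Cl^{(2-k)}=0$, then $r=1$ for a set of primes $N\equiv1\pmod p$ of relative density $(1-1/p)^3$. Otherwise $r\ge2$ for all such $N$.
\end{cor}

Both conditions on class groups follow from Vandiver's conjecture, which is known for $p=691$ \cite{Was}.

\subsubsection{Rank two}\label{sss:two}
Suppose that $\zeta(1-k)$ is a unit, $\lambda\ne0$ and $\xi'=0$. We will see that there are cocycles $b$ and $c$ on $G_{\Q,Np}$, with values in $\F_p(k-1)$ and $\F_p(1-k)$, which restrict to $\log_N$ at $N$, with $c$ vanishing at $p$. They fit into a representation
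\[
\begin{pmatrix}1&\omega^{k-1}c&w\\0&\omega^{k-1}&b\\0&0&1\end{pmatrix}
\]
with $w$ unramified at $p$. Define the \emph{R\'edei symbol} $\rr=w(\phi)\in\F_p$, where $\phi$ is a Frobenius element at $N$ that fixes $\zeta_N$.

\begin{thm}\label{thm:two}
Assume that $(p-1)\nmid k$.
\begin{enumerate}
\item If the primes above $N$ do not generate $\Cl^{(1-k)}$, then $r\ge4$.
\item If they do generate it, and $\lambda\neq0$, then
\[
r=2\quad\Longleftrightarrow\quad \xi'=0\ \text{ and }\ \xi''\ne\zeta(1-k)\,\rr .
\]
Here $\zeta(1-k)\,\rr$ is to be read as $0$ when $p\mid\zeta(1-k)$.
\item If $k\equiv2$ or $k\equiv\frac{p+1}2\pmod{p-1}$, then $\rr=0$ whenever it is defined.
\end{enumerate}
\end{thm}

The correction term is an analogue of the ``spoiler coefficients'' of \cite{LMP}, which in weight $2$ first appear in cuspidal rank three.

\subsubsection{Modularity}
Let $R_{\bar D}\twoheadrightarrow\bT$ be the map of \cite[\S\S3.1--3.2]{Wak} from the ordinary, unramified-or-Steinberg pseudodeformation ring to the Eisenstein Hecke algebra. Its construction does not use the assumption on $\zeta(1-k)$. Under that assumption Wake proved that it is an isomorphism on reducible quotients, and he expected it to be an isomorphism \cite[Remark 3.2.1]{Wak}. Deo proved a version of this when, in addition, $\Cl^{(2-k)}=0$ and $I^0$ is principal.

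\begin{thm}\label{thm:RT}
Assume that $(p-1)\nmid k$.
\begin{enumerate}
\item The module $C$ of lower-left entries of the universal ordinary Steinberg lift (Section \ref{ss:global}) is $\Z_p$-free of rank $r$.
\item The map $R_{\bar D}\to\bT$ is an isomorphism.
\item If $\zeta(1-k)$ is a unit, then $I^0$ is principal if and only if $\lambda\ne0$.
\end{enumerate}
\end{thm}

\subsection{The method and its limits}
When a certain Selmer group is one-dimensional, we deform the unique non-split residual representation, as in \cite{CE,Deo}. As in \cite{KW}, flatness follows from a presentation together with finiteness. Finiteness and the generic fibre are supplied by theorems of Skinner--Wiles, Pan and Newton--Thorne.

At irregular primes the Selmer group can be larger, and then these deformation rings are not finite. Instead we lift the split representation, grade the lifting ring by the diagonal torus, and prove by a depth count that the graded piece $C$ is flat. This reduces the computation of $r$ to characteristic $p$.

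We do not obtain a formula for $r$ in terms of $L$-values in general, nor a rank two criterion when $\lambda=0$ or $(p-1)\mid k$. We have not computed an example with $\rr\ne0$.

\subsection{Notation}
From now on the setting is as follows:
\begin{itemize}
\item $p$ is odd and $k\ge3$;
\item $\chi$ is a primitive Dirichlet character whose order and conductor $M$ are prime to $p$, and $\chi(-1)=(-1)^k$;
\item $\psi=\chi\kappa^{k-1}$, with $\kappa$ the $p$-adic cyclotomic character, and its reduction $\bpsi$ is non-trivial on the decomposition group at $p$;
\item $N\equiv1\pmod p$ is a prime with $\chi(N)=1$.
\end{itemize}
The introduction is the case $\chi=1$, where the condition on $\bpsi$ is automatic. We use arithmetic Frobenius elements. Let $\sO=\Z_p[\chi]$, with residue field $\F$, and let $A_n=\F[\ep]/(\ep^n)$. Let $\cF$ be the set of newforms over $\bar\Q_p$ of weight $k$, level $MN$ and character $\chi$ with $a_\ell\equiv1+\chi(\ell)\ell^{k-1}$ for all $\ell\nmid MN$, and put $r=\#\cF$. Let $v$ be the normalized valuation of $L(1-k,\chi\theta)$ in $\Q_p(\chi,\zeta_p)$.

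Write $G=G_{\Q,MNp}$, and $G_\ell\supset I_\ell$ for the local Galois and inertia groups. For $\ell\mid M$, let $I'_\ell=\ker(\chi|_{I_\ell})$. Fix $\sigma_0\in G_p$ with $\bpsi(\sigma_0)\ne1$, taking $\sigma_0\in I_p$ if $\chi=1$. View $\log_N$ as a character of $G$. Fix $\gamma\in I_N$ with $\log_N\gamma=1$ and a Frobenius element $\phi\in G_N$ fixing $\zeta_N$. The maximal pro-$p$ quotient of $G_N$ is $\langle\phi,\gamma\mid\phi\gamma\phi^{-1}=\gamma^N\rangle$. The cup product is a non-degenerate alternating form on the plane $H^1(G_N,\F)$.

\section{Galois cohomology}
In this section we express $v$ and $\lambda$ in cohomological terms. Note that $\bpsi|_{G_N}=1$. For $\ell\mid M$ we have $H^*(G_\ell,\bpsi^{\pm1})=0$, because $\bpsi$ is ramified at $\ell$.

\subsection{The $L$-value}
Let $\RG_{(p)}(V)$ be the fibre of $\RG(G,V)\to\RG(G_p,V)$. If $V^{G_p}=0$, then $H^1_{(p)}(V)$ is the group of cocycles that vanish on $G_p$. Put
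\[
H=H^1_{(p)}(\bpsi^{-1}),\qquad H'=H^2_{(p)}(\bpsi^{-1}),\qquad h=\dim H.
\]
Let $\beta:H\to H'$ be the cup product with $\log_N$. It is the connecting map for $A_2(\bpsi^{-1}(1+\ep\log_N))$.

\begin{lem}\label{lem:H}
We have $\dim H'=h$, and $H^i_{(p)}(\bpsi^{-1})=0$ for $i\neq1,2$.
\begin{enumerate}
\item If $\bpsi\ne\omega^{-1}$, then $H'\to H^2(G_N,\F)\cong\F$ is surjective. In particular $h\geq1$.
\item If $\bpsi=\omega^{-1}$, then $h=1$ if $p^2\mid N-1$ and $h=0$ otherwise. Non-zero elements of $H$ are ramified at $N$.
\end{enumerate}
\end{lem}
\begin{proof}
By Poitou--Tate duality, the cokernel of $H^2(G,\bpsi^{-1})\to\bigoplus_{\ell\mid MNp}H^2(G_\ell,\bpsi^{-1})$ is dual to $H^0(G,\bpsi\omega)$, and the map becomes surjective when $N$ is omitted. This gives (1) and the vanishing of $H^3_{(p)}$. Since $\bpsi$ is odd, the Euler characteristics of $G$ and $G_p$ agree, so $\dim H'=h$. In case (2) we have $\chi=1$, and $H$ consists of the Kummer classes $p^iN^j$ that are trivial in $\Q_p^\times\otimes\F_p$.
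\end{proof}

\begin{prop}\label{prop:v}
We have $v\ge h$, with equality if and only if $\beta$ is bijective.
\end{prop}
\begin{proof}
Let $\sO'=\sO[\zeta_p]$, with uniformizer $\varpi$, and let $T=\sO'(\psi^{-1}\theta^{-1})$. The Bloch--Kato conjecture for Dirichlet characters \cite[Theorem 1.3.1]{HK} says here that the compactly supported cohomology is finite and that
\[
\sum_i(-1)^i\operatorname{length}H^i_c(\Z[1/MNp],T)=v.
\]
(The Euler factor at $p$ is a unit.) The local cohomology of $T$ vanishes at $\ell\mid M$. At $N$ it has length one in degrees $1$ and $2$ and vanishes in degree $0$. Hence the same formula holds for $\RG_{(p)}(T)$.

By Lemma \ref{lem:H}, this perfect complex is represented by a map $\delta:\sO'^h\to\sO'^h$ in degrees $1,2$, with $\delta\equiv0\pmod\varpi$. Thus $v$ is the valuation of $\det\delta$. Since $\sO'/\varpi^2\cong A_2$, the reduction of $\delta/\varpi$ is a unit multiple of $\beta$.
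\end{proof}

\begin{rem}\label{rem:H0}
Let $\chi=1$ and $(p-1)\nmid k$, and let $H_0\subset H$ consist of the classes unramified at $N$. Class field theory gives $H_0=\Hom(\Cl^{(1-k)},\F_p)$. So $H\to H^1(G_N,\F_p)$ is injective exactly when the primes above $N$ generate $\Cl^{(1-k)}$. By the Herbrand--Ribet theorem, $H_0=0$ exactly when $\zeta(1-k)$ is a unit. In that case $c\mapsto c(\gamma)$ is an isomorphism $H\to\F_p$.
\end{rem}

\subsection{The cyclotomic unit}
Let $K$ be the real field cut out by $\eta=\omega\bpsi^{-1}$, and let $\mathfrak N$ be its prime above $N$ determined by $G_N$. The residue field of $\mathfrak N$ is $\F_N$. Put
\[
u=\mathrm{N}_{\Q(\zeta_{Mp})/K}(1-\zeta_{Mp}),\qquad
\lambda=\sum_{\sigma\in\mathrm{Gal}(K/\Q)}\eta(\sigma)^{-1}\log_N(\sigma u\bmod\mathfrak N)\in\F .
\]
For $\chi=1$ this is the $\lambda$ of the introduction.

\begin{prop}\label{prop:lambda}
The map $H^1(G,\bpsi)\to H^1(G_N,\F)$ is injective if and only if $\lambda\ne0$.
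\end{prop}
\begin{proof}
The kernel lies in the space $V$ of classes unramified at $N$. Kummer theory embeds $V$ in $(K^\times\otimes\F)^\eta$ and gives an exact sequence
\[
0\to(\sO_K[1/p]^\times\otimes\F)^\eta\to V\to(\mathrm{Pic}(\sO_K[1/p])[p]\otimes\F)^\eta\to0 .
\]
In particular $V\neq0$. The $\eta$-component $u_\eta\in V$ of $u$ is non-zero on $G_N$ exactly when $\lambda\ne0$. The unramified classes in $H^1(G_N,\F)$ form a line, so it suffices to show that $u_\eta\ne0$ if and only if $\dim V=1$.

If $\eta=1$, then $u=p$ spans $V$. If $\eta\ne1$ and $\eta|_{G_p}=1$, then $u=1$ by the norm relation, and $\dim V\ge2$ by the unit theorem. If $\eta|_{G_p}\neq1$, we may replace $\sO_K[1/p]$ by $\sO_K$. The $\eta$-part of $\sO_K^\times\otimes\sO$ is then free of rank one, and the component of $u$ generates its cyclotomic units. Their index is the order of the $\eta$-part of the class group, by the Gras conjecture \cite[Ch.~1, \S10]{MW}. This proves the claim.
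\end{proof}

\subsection{Heisenberg representations}
\begin{lem}\label{lem:w}
Let $c\in H$ and $b\in Z^1(G,\bpsi)$ satisfy $c\cup b=0$ in $H^2(G_N,\F)$. There is a cochain $w:G\to\F$, vanishing on $I_p$ and on each $I'_\ell$, such that
\[
w(\sigma\tau)=w(\sigma)+w(\tau)+\bpsi(\sigma)c(\sigma)b(\tau).
\]
It is unique up to adding a multiple of $\log_N$.
\end{lem}
\begin{proof}
The class $c\cup b\in H^2(G,\F)$ is everywhere locally trivial. Since $H^1(G,\mu_p)$ is detected by valuations, Poitou--Tate duality shows that it is trivial. Let $w$ solve the equation. On $G_p$ it is a homomorphism. On $G_\ell$, for $\ell\mid M$, write $b=(\bpsi-1)y$ with $y\in\F$. Then $w-y\bpsi c$ is a homomorphism on $G_\ell$ that agrees with $w$ on $I'_\ell$. By class field theory for $\Q$, a character of $G$ can be prescribed to agree with given local characters on each inertia group, and it is determined by these restrictions. Both assertions follow.
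\end{proof}

\section{Deformation theory}
A grading on a complete local ring means a compatible system of $\Z$-gradings on its quotients by powers of the maximal ideal. We call the degree the \emph{weight}. Taking the part of weight $j$ is exact. Upper-right, diagonal and lower-left matrix entries will have weights $1$, $0$ and $-1$.

\subsection{Conditions at $N$}
Let $\rho$ be a two-dimensional representation of the maximal pro-$p$ quotient of $G_N$, with determinant $\psi$. Let $\mu\in1+p\Z_p$ be the square root of $N^{k-2}$, and put
\[
X=\rho(\gamma)-1,\qquad Y=\mu^{-1}\rho(\phi)-1 .
\]
Thus $\det(1+X)=1$ and $\det(1+Y)=N$. We say that $\rho$ has \emph{type} $\US$ (unramified or Steinberg) if
\[
X^2=0,\qquad XY=0,\qquad YX=(N-1)X,
\]
and \emph{type} $\St$ if also $\det Y=0$. These equations imply the relation between $\phi$ and $\gamma$. They also imply $\tr X=\det X=0$, by Cayley--Hamilton, and $\det(Y)X=0$.

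Type $\St$ is equivalent to the conditions that $\tr X=0$, that $\tr Y=N-1$, and that all $2\times2$ minors of the $2\times4$ matrix $(X\,|\,Y)$ vanish. Indeed, these minors are $\det X$, $\det Y$ and, up to sign, the entries of $\mathrm{adj}(X)Y$ or equally of $\mathrm{adj}(Y)X$.

\begin{lem}\label{lem:shape}
Let $\rho$ be as above, over a local $\F$-algebra $A$, with lower unipotent reduction $\bar\rho$.
\begin{enumerate}
\item If $\bar\rho$ is non-trivial, then $\rho$ has type $\St$ if and only if $X$ and $Y$ are both multiples of $\left(\begin{smallmatrix}-t&-t^2\\1&t\end{smallmatrix}\right)$ for some $t\in\m_A$.
\item If $\rho$ is lower triangular with diagonal entries in $1+\mathfrak a$, where $\mathfrak a^2=0$, then $\rho$ has type $\St$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the second row of $(X\,|\,Y)$ contains a unit, so the minors vanish exactly when the first row is $-t$ times the second. Now impose the traces. In (2), $X^2=0$, so $\rho(\gamma)^N=\rho(\gamma)$ and $XY=YX$. Direct multiplication gives $XY=-YX$ and $\det Y=0$.
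\end{proof}

For lower unipotent $\bar\rho$ and $*\in\{\St,\US\}$, let $L^*$ be the universal ring for lifts of $\bar\rho$ of type $*$. Such rings were computed by Shotton \cite{Sho}. We need their graded resolutions.

\begin{lem}\label{lem:local}
The ring $L^\St$ is $\sO$-flat and Cohen--Macaulay of dimension $4$. Suppose that $\bar\rho$ is trivial. Then $L^\US$ is also $\sO$-flat. For either type, $L^*/p$ is the quotient by quadrics of a power series ring in six variables, two of each weight $1,0,-1$. It has a graded free resolution $F_\bullet$ of length $3$ whose basis elements have weights in $\{1,0,-1\}$. For type $\US$, the basis of $F_3$ has weight $0$.
\end{lem}
\begin{proof}
The ring of $2\times4$ matrices of rank at most one over $\sO$ is Cohen--Macaulay of dimension $6$ \cite{EN}. Modulo $p$, $\tr X$ and $\tr Y-(N-1)$, we obtain the three-dimensional space of pairs of nilpotent matrices with images in a common line. So these three elements form a regular sequence, which proves the first assertion.

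Now let $\bar\rho$ be trivial. Modulo $p$, take as variables the entries of
\[
X=\mat{x}{y}{z}{-x},\qquad Y^0=Y-s=\mat{x'}{y'}{z'}{-x'},\qquad s=\tfrac12\tr Y.
\]
The equation $s(2+s)=-\det Y^0$ determines $s$. For type $\St$, use the Eagon--Northcott complex of $(X\,|\,Y):W^2\to W$, where $W$ has weights $\pm\frac12$. Its terms are $F_{i+1}=\bigwedge^{i+2}(W^2)\otimes(\mathrm{Sym}^iW\otimes\det W)^*$ for $i=0,1,2$. All their weights lie in $\{1,0,-1\}$.

The ring $L^{\mathrm{ur}}=L^\US/(X)$ is formally smooth, and $\det Y$ is non-zero in it. Since $\det(Y)X=0$, we get an exact sequence
\[
0\to L^{\mathrm{ur}}\xrightarrow{\det Y}L^\US\to L^\St\to0 .
\]
Thus $L^\US$ is flat of relative dimension $3$. Modulo $p$ we have $\det Y=-2s$, so the equations of type $\US$ imply $sX=0$, and hence $\det X=0$ and $XY^0=0$. Conversely, these last two equations imply $Y^0X=\mathrm{adj}(XY^0)=0$ and $\det(Y^0)X=0$, hence $sX=0$, so they define $L^\US/p$. They span the same space as the five Pfaffians of
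\[
\begin{pmatrix}0&2x&-y&y&y'\\-2x&0&z&z&z'\\y&-z&0&x&x'\\-y&-z&-x&0&0\\-y'&-z'&-x'&0&0\end{pmatrix}.
\]
The Buchsbaum--Eisenbud resolution \cite{BE} has ranks $1,5,5,1$. Here $F_1$ and $F_2$ have weights $1,-1,0,0,0$, and $F_3$ has weight $0$.
\end{proof}

\subsection{Global rings}\label{ss:global}
Call a continuous representation $\rho=(\rho_{ij})$ of $G$ \emph{admissible} if
\begin{itemize}
\item $\det\rho=\psi$;
\item $\rho|_{G_p}$ is upper triangular with $\rho_{22}$ unramified, and $\rho(\sigma_0)$ is diagonal;
\item $\rho(I'_\ell)=1$ for all $\ell\mid M$.
\end{itemize}
For $c\in H$, let $S^*(c)$ be the universal ring for admissible lifts of
\[
\bar\rho_c=\mat{\bpsi}{0}{\bpsi c}{1}
\]
that have type $*$ at $N$. If $c\neq0$, we scale $c$ so that $(\bpsi c)(\sigma_1)=1$ for some $\sigma_1\in G$, and put
\[
R_c=S^\St(c)/(\rho_{21}(\sigma_1)-1).
\]
Conjugation by diagonal matrices grades $S^*=S^*(0)$. Put
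\[
R^*=S^*_0,\qquad C=S^\St_{-1}.
\]
Since $S^*$ is generated by matrix entries, $R^*$ is noetherian and each $S^*_j$ is a finite $R^*$-module. The modules $S^*_1$ and $S^*_{-1}$ are generated by the values of $\rho_{12}$ and $\rho_{21}$.

\begin{lem}\label{lem:traces}
The $\sO$-algebra $R^*$ is topologically generated by traces. If $h=1$, so is $R_c$.
\end{lem}
\begin{proof}
By Hensel's lemma, the closed subalgebra generated by traces contains the entries of $\rho(\sigma_0)$. Using $\tr\rho(\sigma)$ and $\tr\rho(\sigma_0\sigma)$, it contains all diagonal entries. It therefore contains $\rho_{12}(\sigma)\rho_{21}(\tau)=\rho_{11}(\sigma\tau)-\rho_{11}(\sigma)\rho_{11}(\tau)$. These elements generate $R^*$.

For $R_c$, take an $A_2$-point with constant trace. Its diagonal entries are constant, and taking $\tau=\sigma_1$ gives $\rho_{12}=0$. So $\bpsi^{-1}\rho_{21}\in H\otimes A_2=A_2c$, and $\rho_{21}(\sigma_1)=1$ forces the point to be constant.
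\end{proof}

\subsection{A presentation}
The next argument is a graded form of Kisin's presentation over local rings \cite{Kis}.

\begin{prop}\label{prop:pres}
Suppose that $c\ne0$ or $\bpsi\ne\omega^{-1}$. Let $L^*$ be the local ring attached to $\bar\rho_c|_{G_N}$. Then, for some $g\ge0$,
\[
S^*(c)\cong L^*[[t_1,\dots,t_g]]/(f_1,\dots,f_{g+2}).
\]
If $c=0$, the $t_i$ and $f_i$ can be chosen homogeneous of weights $1,0,-1$, with $(g_+,g_0,g_-)$ variables and $(g_+,g_0+1,g_-+1)$ relations of these weights.
\end{prop}
\begin{proof}
Let $\g=\mathrm{ad}^0\bar\rho_c$, and let $\mathfrak n\subset\g$ be the strictly upper triangular line. Write $\mathscr C(\Gamma)$ for the complex of $\g$-valued cochains on $\Gamma$ in degrees $\ge1$, so that $H^1(\mathscr C(\Gamma))=Z^1(\Gamma,\g)$. Define subcomplexes $U_\ell\subset\mathscr C(G_\ell)$ as follows. Put $U_N=0$. For $\ell\mid M$, put $U_\ell=\mathscr C(G_\ell/I'_\ell)$. Let $U_p$ consist of the upper triangular cochains whose diagonal part is inflated from $G_p/I_p$ and which, in degree $1$, are diagonal at $\sigma_0$. Let $\mathscr K$ be the fibre of
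\[
\mathscr C(G)\to\bigoplus_{\ell\mid MNp}\mathscr C(G_\ell)/U_\ell .
\]
Then $H^1(\mathscr K)$ is the relative tangent space of $S^*(c)$ over $L^*$. Let $g$ be its dimension, and choose a surjection $P=L^*[[t_1,\dots,t_g]]\to S^*(c)$, with kernel $J$.

A non-zero functional on $J/\m_PJ$ defines a small extension $P'\to S^*(c)$. Lift the universal representation to a continuous function $\rho':G\to\GL_2(P')$ with determinant $\psi$. For $\ell\mid Mp$, lift its restriction to a function on $G_\ell$ of admissible shape; these lifts form a torsor under $U_\ell^1$. At $N$, take the lift given by $L^*\to P'$. The failure of $\rho'$ to be multiplicative, together with its differences from the local lifts, defines a class in $H^2(\mathscr K)$ that is linear in the functional. If the class vanishes, then $P'\to S^*(c)$ has an $L^*$-algebra section. The section is surjective by the minimality of $g$, which is absurd. So $(J/\m_PJ)^*$ embeds in $H^2(\mathscr K)$. For $c=0$ we may choose $P$ graded. The embedding then commutes with the diagonal torus, over every finite extension of $\F$, and so respects weights.

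By Poitou--Tate duality, the dual of $H^3(\mathscr K)$ consists of the elements of $\Hom_G(\g,\F(1))$ that are orthogonal to the image of $H^2(U_p)=H^2(G_p,\mathfrak n)$. By local duality these vanish on $\mathfrak n$. If $c\ne0$, then $\mathfrak n$ generates $\g$ as a $G$-module. If $c=0$, then $\g/\mathfrak n=1\oplus\bpsi^{-1}$ has no quotient $\omega$. In both cases $H^3(\mathscr K)=0$.

Finally, compute $\dim H^1-\dim H^2$ on the constituents $(\bpsi,1,\bpsi^{-1})$ of $\g$. The Euler characteristic formulas give $(2,1,2)$ for $\mathscr C(G)$, $(2,2,2)$ for $\mathscr C(G_p)$, and $(1,1,0)$ for $U_p$. They give $(1,1,1)$ for $\mathscr C(G_N)$, and also for both $\mathscr C(G_\ell)$ and $U_\ell$ when $\ell\mid M$. The result for $\mathscr K$ is $(0,-1,-1)$. Adding zero relations if necessary completes the proof.
\end{proof}

\section{Modularity}

\subsection{The generic fibre}
We use three theorems.
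\begin{itemize}
\item[(P)] (Pan \cite[\S5.1]{Pan}, extending \cite{SW}.) Consider the universal ring for pseudocharacters of $G$ that lift $1+\bpsi$, have determinant $\psi$, and are sums of two characters on $G_p$. It is finite over the Iwasawa algebra that parameterizes the restriction to $I_p$ of the character lifting $1$.
\item[(SW)] (Skinner--Wiles \cite{SW}.) An irreducible representation $G\to\GL_2(\bar\Q_p)$ with determinant $\psi$, residual semisimplification $1\oplus\bpsi$, and an unramified quotient on $G_p$, comes from a newform of weight $k$.
\item[(NT)] (Newton--Thorne \cite[Theorem B]{NT}.) If $f$ is a non-CM newform of weight at least $2$, then $H^1_f(\Q,\mathrm{ad}\,\rho_f)=0$.
\end{itemize}

We also recall Ribet's choice of lattice \cite{Rib}. Let $f\in\cF$. Since $a_p(f)\equiv1$, local-global compatibility shows that $\rho_f$ is admissible in a suitable basis. At $N$ it is Steinberg with $a_N^2=N^{k-2}$ and $a_N\equiv1$, so $a_N=\mu$ and $\rho_f$ has type $\St$. As in Lemma \ref{lem:traces}, its diagonal entries reduce to $\bpsi$ and $1$, and the products $\rho_{12}(\sigma)\rho_{21}(\tau)$ reduce to $0$. Conjugate diagonally so that the values of $\rho_{21}$ generate the unit ideal. The reduction is then $\bar\rho_c$ with $0\ne c\in H\otimes\bar\F$. In particular,
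\begin{equation}\label{eq:zero}
h=0\ \Longrightarrow\ r=0.
\end{equation}
Conjugating further by $\mathrm{diag}(1,\pi)$, with $\pi$ of small positive valuation, gives a lift of $\bar\rho_0$. So $f$ defines a point of $R^\St$, and of $R_c$ if $h=1$.

\begin{rem}\label{rem:old}
Let $\chi=1$. The equality $a_N=\mu$ says that $w_Nf=-f$. A cuspidal eigenform of level one with the same congruences would give a non-zero class in $H_0\otimes\bar\F$. Hence $r$ is the rank of $\bT^0$ when $\zeta(1-k)$ is a unit.
\end{rem}

\begin{prop}\label{prop:generic}
Let $R$ be $R^\St$, or $R_c$ with $h=1$, or $R^\US$ with $\chi=1$. Then $R$ is finite over $\sO$ and $R[1/p]$ is reduced. In the first two cases its $\bar\Q_p$-points are in bijection with $\cF$. In the third, they all come from points of $\bT$. Moreover, $C[1/p]$ is free of rank one over $R^\St[1/p]$.
\end{prop}
\begin{proof}
Finiteness follows from (P) and Lemma \ref{lem:traces}. Let $A$ be a local factor of $R[1/p]$.

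Suppose first that some $\rho_{12}(\sigma)\rho_{21}(\tau)$ is a unit in $A$. In the graded cases, $\bigoplus_jS^*_j\otimes_RA$ is then the Laurent polynomial ring over $A$ in $\rho_{21}(\tau)$. So $S^*_{-1}\otimes_RA$ is free of rank one, and we may set $\rho_{21}(\tau)=1$. In every case we obtain an admissible representation over $A$ that is absolutely irreducible modulo $\m_A$. It is crystalline at $p$, because it is an extension of an unramified module by the $(k-1)$-th twist of one, and $k-1\ge2$.

By (SW), its reduction comes from a newform $f$. The local conditions show that $f$ has level $M$ or $MN$ and that $a_p(f)\equiv1$. For type $\St$, the eigenvalues of $\phi$ have ratio $N$, so the Ramanujan bound excludes level $M$, and $f\in\cF$. For type $\US$ with $\chi=1$, a form of level one gives a point of $\bT$ through its oldform with $w_N=-1$. None of these forms has CM. If $A$ were not a field, then, being generated by traces, it would give a non-split self-extension of $\rho_f$. Its class is crystalline at $p$ and unramified at $\ell\mid M$. At $N$ we have $H^1=H^1_f$, since $H^0(G_N,\mathrm{ad}\,\rho_f(1))=0$. This contradicts (NT).

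Suppose now that all these products lie in $\m_A$. Then $\rho_{22}\bmod\m_A$ is a pro-$p$ character unramified outside $N$. Since $\rho(\gamma)$ is unipotent, this character is trivial, and the trace is $1+\psi$. For type $\St$ this would give $1+N^{k-1}=\mu(1+N)$, that is, $(1-\mu)(1-N\mu)=0$, which is false. For type $\US$ it is the Eisenstein point. Here $H^1_{(p)}(\Q_p(1-k))=0$, because the compactly supported cohomology vanishes \cite{HK} and so does the local cohomology at $N$. A functional $S^\US_{-1}\otimes_RA\to A/\m_A$ gives a cocycle in this group, so $S^\US_{-1}\otimes_RA=0$. Thus $\rho_{22}$ is an $A$-valued character of finite order, trivial modulo $\m_A$. It is therefore trivial, and $A=\Q_p$.
\end{proof}

\subsection{Flatness}

\begin{thm}\label{thm:Rc}
If $h=1$, then $R_c$ is $\sO$-free of rank $r$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:local} and Proposition \ref{prop:pres}, $R_c$ is the quotient of a Cohen--Macaulay ring of dimension $g+4$ by $g+3$ elements. Since $R_c/p$ is artinian, these elements followed by $p$ form a regular sequence. Proposition \ref{prop:generic} gives the rank.
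\end{proof}

\begin{thm}\label{thm:flat}
Suppose that $\bpsi\ne\omega^{-1}$. Then $C$ is $\sO$-free of rank $r$. If $\chi=1$, then $R^\US$ is also $\sO$-free.
\end{thm}
\begin{proof}
By Proposition \ref{prop:generic}, it suffices to show that $S^*_j$ has no $p$-torsion for $(*,j)=(\St,-1)$ and $(\US,0)$. Let $\mathcal K$ be the Koszul complex on the $f_i$ of Proposition \ref{prop:pres} over the $\sO$-flat ring $L^*[[t_1,\dots,t_g]]$. Since $H_1(\mathcal K/p)_j$ surjects onto $S^*_j[p]$, we need only show that it vanishes.

Let $Q$ be the power series ring over $\F$ in the $t_i$ and the six variables of Lemma \ref{lem:local}. It has $(m,d,n)=(g_++2,g_0+2,g_-+2)$ variables of weights $1,0,-1$. There are $(m-2,d-1,n-1)$ relations $f_i$ of these weights. Lift them homogeneously to $Q$. Then $\mathcal K/p$ is quasi-isomorphic to the complex of free $Q$-modules
\[
E_\bullet=F_\bullet\otimes\mathrm{Kos}(f_1,\dots,f_{g+2};Q).
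\]
This complex has length $m+n+d-1$, and its basis elements have weights in $[-n,m-1]$. Its homology in weight $j$ is finite over $R^*/p$, and hence finite-dimensional.

A basis element of weight $m-1$ involves no relation of weight $-1$. Its homological degree is therefore at most $3+(m-2)+(d-1)=m+d$. A basis element of weight $-n$ involves no relation of weight $1$, and involves a basis element of $F_\bullet$ of weight $-1$. For type $\US$ the latter lies in degree at most $2$, so the total degree is at most $2+(n-1)+(d-1)=n+d$. Proposition \ref{prop:depth} now applies in both cases.
\end{proof}

\subsection{The ring $R_{\bar D}$}
\begin{proof}[Proof of Theorem \ref{thm:RT}, parts (1) and (2)]
Part (1) is contained in Theorem \ref{thm:flat}. Let $A$ be an artinian quotient of $R_{\bar D}$. By definition, its pseudorepresentation comes from a Cayley--Hamilton representation $\rho$ with determinant $\psi$ such that
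\[
(\rho(\sigma)-\psi(\sigma))(\rho(\tau)-1)=0\qquad(\sigma,\tau\in I_p).
\]
Wake's condition at $N$, applied to the pairs $(\gamma,\gamma)$, $(\gamma,\phi)$ and $(\phi,\gamma)$, gives the equations of type $\US$.

The idempotents splitting $\rho(\sigma_0)$ make the Cayley--Hamilton algebra into a generalized matrix algebra. By \cite[\S1.3]{BC}, it embeds in $M_2(\mathcal A)$, where $\mathcal A$ is a commutative graded ring generated by the off-diagonal entries over $\mathcal A_0=A$. Completing $\mathcal A$ gives a lift of $\bar\rho_0$. Taking $\sigma=\sigma_0$ shows that $\rho(\tau)-1$ has zero second row for $\tau\in I_p$. So the first coordinate line is the span of the images of these matrices. It is therefore $G_p$-stable with unramified quotient, and $\rho$ is admissible.

We obtain trace-preserving surjections $R^\US\to R_{\bar D}\to\bT$. The composite is injective by Proposition \ref{prop:generic} and Theorem \ref{thm:flat}.
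\end{proof}

\section{Criteria for small rank}
Let $\alpha=\exp(\ep\log_N):G\to A_n^\times$, for $n\le3$.

\subsection{Lower bounds}
The representation $\bpsi\alpha^{-1}\oplus\alpha$ makes $A_2$ a quotient of $R^\St$.

\begin{prop}\label{prop:lower}
Suppose that $\bpsi\neq\omega^{-1}$.
\begin{enumerate}
\item We have $\dim C\otimes_{R^\St}\F=h$ and $r\ge\dim C\otimes_{R^\St}A_2=h+\dim\ker\beta$.
\item If some non-zero $c\in H$ vanishes on $G_N$, then $r\ge4$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $n\le2$. Applying an $R^\St$-linear map $C\to A_n$ to $\rho_{21}/\rho_{11}$ gives a cocycle $\mathbf c\in H^1_{(p)}(A_n(\bpsi^{-1}\alpha^2))$, which determines the map. Conversely, given $\mathbf c$, the representation
\[
\mat{\bpsi\alpha^{-1}}{0}{t\bpsi\alpha^{-1}\mathbf c}{\alpha}
\]
over $A_n[t]/(t^2)$ is an admissible lift of $\bar\rho_0$. It has type $\St$ by Lemma \ref{lem:shape}(2), and so gives such a map. Since $A_n$ is self-injective, $C\otimes A_n$ has the same dimension as this cohomology group. That dimension is $h$ for $n=1$ and $h+\dim\ker\beta$ for $n=2$. Now apply Theorem \ref{thm:flat}.

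(2) Here $L^\St/p$ has embedding dimension $6$. By Proposition \ref{prop:pres}, $R_c/p$ has embedding dimension at least $3$, so $A=R_c/(p,\m^2)$ has dimension at least $4$. Conjugate its representation $\rho$ by $\mathrm{diag}(1,t)$, with $t$ of weight $-1$. This gives a lift of $\bar\rho_0$ to the ring $\m_At^{-1}\oplus A[[t]]$, and hence a map $C/pC\to At$. The universal element $\rho_{21}(\sigma_1)$ maps to $t$. Multiplying the universal entries by suitable powers of it, we see that the image contains $t\rho_{ij}(\sigma)$ for all $i,j,\sigma$. These span $At$, so $r\geq4$.
\end{proof}

\subsection{Rank one}\label{ss:one}
We will use the following obstruction twice. Let $\rho':G\to\GL_2(A_n)$ be a continuous function with determinant $\bpsi$, upper triangular on $G_p$, which modulo $\ep^{n-1}$ is a lift of $\bar\rho_c$. Suppose that $\rho'(\sigma)\rho'(\tau)$ and $\rho'(\sigma\tau)$ always have the same second column. Then
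\[
\rho'(\sigma)\rho'(\tau)\rho'(\sigma\tau)^{-1}=\mat{1}{0}{\ep^{n-1}o(\sigma,\tau)}{1},
\]
where $o$ is a $2$-cocycle that vanishes on $G_p$. If its class $o(\rho')\in H'$ is zero, we can make $\rho'$ a homomorphism by changing $\rho'_{21}$ by $\ep^{n-1}$ times a cochain that vanishes on $G_p$.

\begin{thm}\label{thm:general}
We have $r=0$ if and only if $\bpsi=\omega^{-1}$ and $p^2\nmid N-1$. We have $r=1$ if and only if $v=1$ and $\lambda\ne0$.
\end{thm}
\begin{proof}
If $h=0$, then $r=v=0$, by \eqref{eq:zero} and Proposition \ref{prop:v}. If $h\ge2$, then $\bpsi\ne\omega^{-1}$, and $r,v\ge2$ by Propositions \ref{prop:lower} and \ref{prop:v}. If $h=1$, then $r\ge1$ by Theorem \ref{thm:Rc}. With Lemma \ref{lem:H}, this proves the first assertion.

It remains to treat $h=1$. Then $v=1$ means $\beta\ne0$, and $r=1$ means that $R_c$ has no non-constant $A_2$-point. There are three cases.

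Suppose that $\beta=0$. Then $c$ lifts to $\mathbf c\in H^1_{(p)}(A_2(\bpsi^{-1}\alpha^2))$. After scaling $\mathbf c$, Lemma \ref{lem:shape}(2) shows that
\begin{equation}\label{eq:tangent}
\mat{\bpsi\alpha^{-1}}{0}{\bpsi\alpha^{-1}\mathbf c}{\alpha}
\end{equation}
is a non-constant point.

Suppose that $\beta\ne0$ and $\lambda\neq0$. Then $c|_{G_N}\ne0$, by Lemma \ref{lem:H}. Let $\rho$ be an $A_2$-point, and write $\rho_{12}=\ep b$. The cocycle $b$ vanishes on $G_N$ by Lemma \ref{lem:shape}(1), and $b(\sigma_0)=0$. So $b=0$ by Proposition \ref{prop:lambda}. Hence $\rho_{22}$ is a character $1+a\ep\log_N$, and the cocycle $\rho_{21}/\rho_{11}$ shows that $2a\beta(c)=0$. Thus $a=0$, and $\rho$ is constant by Lemma \ref{lem:traces}.

Suppose that $\beta\ne0$ and $\lambda=0$. Choose a non-zero cocycle $b\in Z^1(G,\bpsi)$ that vanishes on $G_N$ and at $\sigma_0$. Take $w$ as in Lemma \ref{lem:w}, and put
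\[
\rho'=\mat{*}{\ep b}{\bpsi c}{1+\ep w},
\]
with $*$ fixed by the determinant. Adding $a\log_N$ to $w$ changes $o(\rho')$ by $\pm2a\beta(c)$. Since $\dim H'=1$, we can arrange that $o(\rho')=0$ and correct $\rho'$ to a homomorphism. Its restriction to $I'_\ell$ is given by an element of $\Hom_{G_\ell}(I'_\ell,\bpsi^{-1})=0$, so it is admissible. It has type $\St$ by Lemma \ref{lem:shape}(2). After a diagonal conjugation, it is a non-constant point of $R_c$.
\end{proof}

Theorem \ref{thm:one} is the case $\chi=1$. For the rest of this section, $\chi=1$ and $(p-1)\nmid k$. In particular $p\geq5$.

\begin{proof}[Proof of Corollary \ref{cor:density}]
Here $H_0\ne0$. By the proof of Proposition \ref{prop:lambda}, $H^1(G_{\Q,p},\omega^{k-1})$ is a line exactly when $\Cl^{(2-k)}=0$, and otherwise $\lambda=0$. If $\Cl^{(1-k)}$ is not cyclic, then $h\ge2$. So we may assume that $H^1(G_{\Q,p},\omega^{k-1})$ and $H_0$ are lines, spanned by $b_0$ and $c_0$.

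The Greenberg--Wiles formula shows that $H^1(G_{\Q,p},\omega^k)$ is also a line, spanned by $e_0$, say. The same formula gives $h=1$ if $e_0|_{G_N}\ne0$, and $h=2$ otherwise. If $h=1$, then $\beta\ne0$ exactly when $c_0|_{G_N}\ne0$. Hence $r=1$ if and only if $b_0$, $c_0$ and $e_0$ are all non-zero at the Frobenius of $N$.

The characters $\omega^{k-1},\omega^{1-k},\omega^k$ are distinct. Indeed, only the last is even, and if the first two agreed, then $p$ would divide the class number of $\Q(\sqrt{-p})$, which is less than $p$. So the three classes cut out independent extensions of $\Q(\zeta_p)$ of degree $p$. Now apply Chebotarev's theorem.
\end{proof}

\subsection{Generators of the Eisenstein ideal}

\begin{lem}\label{lem:monogenic}
Suppose that $\lambda\ne0$ and that $H\to H^1(G_N,\F_p)$ is injective. Then $R^\St/p$ is generated by $x=\rho_{11}(\gamma)-1$. If $\zeta(1-k)$ is a unit, so is $R^\US/p$.
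\end{lem}
\begin{proof}
Use the coordinates of Lemma \ref{lem:local}. A functional $S^*_{\pm1}\to\F_p$ gives a cocycle, which by our hypotheses is determined by its restriction to $G_N$. By Nakayama's lemma, $y,y'$ generate $S^*_1$ and $z,z'$ generate $S^*_{-1}$. If $\zeta(1-k)$ is a unit, then $z$ alone generates $S^*_{-1}$. Modulo $p$ we have $yz=-x^2$ and $yz'=y'z=-xx'$, and for type $\St$ also $y'z'=-x'^2$. So every map $R^*\to A_2$ kills $S^*_1S^*_{-1}$. It therefore sends $\rho_{22}$ to a character unramified outside $N$, and it is determined by the image of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RT}, part (3)]
The Eisenstein ideal $I\subset\bT$ maps isomorphically onto $I^0$, and $\bT=\Z_p\oplus I$. So the minimal number of generators of $I^0$ is the embedding dimension of $\bT/p=R^\US/p$. If $\lambda\ne0$, apply Lemma \ref{lem:monogenic}. If $\lambda=0$, take $b$ and $w$ as in the last case of Theorem \ref{thm:general}. Then
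\[
\mat{*}{sb}{t\bpsi c}{1+stw}
\]
is an admissible representation over $\F_p[s,t]/(s^2,t^2)$, of type $\St$ by Lemma \ref{lem:shape}(2). In weight $0$ it gives a tangent vector that does not kill $S^\US_1S^\US_{-1}$. This vector is independent of the one given by $\bpsi\alpha^{-1}\oplus\alpha$.
\end{proof}

\subsection{Rank two}
\begin{proof}[Proof of Theorem \ref{thm:two}]
Part (1) follows from Remark \ref{rem:H0} and Proposition \ref{prop:lower}(2). In part (2), $H$ embeds in $H^1(G_N,\F_p)$, so $h\le2$.

Suppose first that $p\mid\zeta(1-k)$. If $h=1$, then $c|_{G_N}$ is unramified and non-zero, so $\beta\ne0$ and $r=v=1$. Let $h=2$. By Lemma \ref{lem:monogenic} and Proposition \ref{prop:lower},
\[
\dim C/(p,x)C=2,\qquad\dim C/(p,x^2)C=2+\dim\ker\beta .
\]
By Nakayama's lemma, $r=2$ exactly when $\beta$ is bijective, that is, when $v=2$.

Now suppose that $\zeta(1-k)$ is a unit, so that $h=1$. If $\xi'\ne0$, then $r=1$, so assume that $\xi'=0$. Then $\beta=0$, and we can scale $c$ so that $c|_{G_N}=\log_N$. Take $\sigma_1=\gamma$. Since $H^2(G,\bpsi)$ surjects onto $H^2(G_N,\F_p)$, we have $\dim H^1(G,\bpsi)\geq2$, and the injection of Proposition \ref{prop:lambda} is bijective. So there is a unique cocycle $b$ with $b|_{G_N}=\log_N$ and $b(\sigma_0)=0$. Lemma \ref{lem:w} gives $w$. The value $\rr=w(\phi)$ does not depend on the choice of $w$. Changing $b$ by a coboundary changes $w$ by a multiple of $\bpsi c$, so this does not affect $\rr$ either.

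As in the second case of Theorem \ref{thm:general}, every $A_2$-point of $R_c$ is lower triangular and is determined by $\rho_{22}$. So the tangent space of $R_c/p$ is the line spanned by \eqref{eq:tangent}. Thus $R_c/p\cong A_r$ with $r\ge2$, and $r\ge3$ if and only if \eqref{eq:tangent} lifts to an $A_3$-point. We have $\mathbf c(\gamma)=1$. Write $\mathbf c(\phi)=q\ep$.

\emph{Step 1: a lift exists if and only if $q=-\rr$.}
Let $\rho$ be a lift. By Lemma \ref{lem:shape}(1),
\begin{equation}\label{eq:St3}
X=\mat{-t}{-t^2}{1}{t},\qquad Y=\rho_{21}(\phi)X,
\end{equation}
with $t\equiv\ep$ and $\rho_{21}(\phi)\equiv q\ep\pmod{\ep^2}$. The upper-right entries show that $\rho_{12}=-\ep^2b$. Multiplicativity of $\rho$ then gives $\rho_{22}=\alpha-\ep^2w$ for some choice of $w$. The lower-right entry of $Y$ now gives $q=-\rr$.

Conversely, suppose that $q=-\rr$. Lift the lower-left entry of \eqref{eq:tangent} to a function $\rho'_{21}$, using the linear section $A_2\to A_3$ that fixes $1$ and $\ep$. Put
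\[
\rho'=\mat{*}{-\ep^2b}{\rho'_{21}}{\alpha-\ep^2w}.
\]
The matrices $\rho'(\gamma)$ and $\rho'(\phi)$ satisfy \eqref{eq:St3}, so they define a representation of $G_N$. It agrees with $\rho'|_{G_N}$ up to $\ep^2$ in the lower-left entry, because modulo such changes both are homomorphisms to a $p$-group, and they agree on $\gamma$ and $\phi$. Hence $o(\rho')$ vanishes on $G_N$. By Lemma \ref{lem:H}, $o(\rho')=0$. The corrected homomorphism still has the shape of Lemma \ref{lem:shape}(1), since $\ep^2t=0$. After a diagonal conjugation, it is the required lift.

\emph{Step 2: $q=-\xi''/\zeta(1-k)$.}
Let $\xi^\star\in\Lambda$ agree with $\xi$ at non-trivial characters and have augmentation $\zeta(1-k)(1-N^k)$. The difference $\xi^\star-\xi$ is a multiple of the norm element. By the Coates--Sinnott theorem, in the form \cite[\S7.2 and Theorems 7.3.1--7.3.2]{Wak}, the complex $\RG_{(p)}(\Lambda(1-k))$ is represented by $\Lambda\xrightarrow{\xi^\star}\Lambda$ in degrees $1,2$. (Depending on conventions, one must apply $[a]\mapsto[a^{-1}]$ to $\xi^\star$. Since $\xi'=0$, this has no effect below.)

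So $c$ lifts to a cocycle with values in $(\Lambda/\xi^\star)(1-k)$ that vanishes on $G_p$ and takes the value $1$ at $\gamma$. Let $e\in\Lambda$ lift its value at $\phi$. The relation $\phi\gamma=\gamma^N\phi$ gives
\[
N^{1-k}-\sum_{i=0}^{N-1}[\gamma]^i+(1-[\gamma])e=\nu\,\xi^\star
\]
for some $\nu\in\Lambda$. Taking augmentations in $\Z_p$ shows that $\nu$ has augmentation $N^{1-k}/\zeta(1-k)$. Now apply $\alpha^2:\Lambda\to A_3$. It kills the norm element and sends $\xi^\star$ to $2\xi''\ep^2$. Modulo $\ep^2$ our cocycle becomes $\mathbf c$, so $e$ maps to $q\ep$ modulo $\ep^2$. We obtain $-2q\ep^2=2\xi''\ep^2/\zeta(1-k)$. This completes the proof of (2).

For (3), suppose first that $k\equiv\frac{p+1}2$. Then $\bpsi=\bpsi^{-1}$, and we can take $b=c$ and $w=c^2/2$. So $\rr=0$. Suppose instead that $k\equiv2$. Then $b$ is a multiple of the Kummer class of $N$, and $w\cup b+c\cup\frac12b^2$ is a $2$-cocycle with values in $\mu_p$. Its invariant at $p$ is zero, because there $c$ vanishes, $w$ is unramified and $N$ is a unit. On $G_N$, write $w=\frac12\log_N^2+w_0$ with $w_0$ a homomorphism. The cocycle restricts to $w_0\cup\log_N-d(\frac16\log_N^3)$. Global reciprocity gives $w_0\cup\log_N=0$, so $\rr=w_0(\phi)=0$.
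\end{proof}

\appendix
\section{Algebraic preliminaries}
\subsection{Acyclicity in a single weight}
The depth computation below is a special case of Stanley's \cite{Sta}.

\begin{prop}\label{prop:depth}
Let $Q$ be a power series ring over $\F$ in $m\ge1$ variables of weight $1$, $d$ of weight $0$, and $n\ge1$ of weight $-1$. Let $E_\bullet$ be a complex of finite graded free $Q$-modules in degrees $0,\dots,m+n+d-1$, and let $j\in\Z$. Suppose that
\begin{enumerate}
\item $H_i(E)_j$ is finite-dimensional for all $i>0$;
\item every basis element of weight $\ge j+m$ has homological degree $\le m+d$;
\item every basis element of weight $\le j-n$ has homological degree $\le n+d$.
\end{enumerate}
Then $H_i(E)_j=0$ for all $i>0$.
\end{prop}
\begin{proof}
We claim that the $Q_0$-module $Q_l$ has depth at least $m+d$ if $l\le-m$, at least $n+d$ if $l\ge n$, and at least $m+n+d-1$ otherwise. We may assume that $d=0$ and replace $Q$ by the polynomial ring. Let $\mathfrak b$ and $\mathfrak c$ be the ideals generated by the variables of weight $1$ and $-1$. The maximal ideal of $Q_0$ generates $\mathfrak b\mathfrak c=\mathfrak b\cap\mathfrak c$, so the local cohomology of $Q_l$ is $H^*_{\mathfrak b\cap\mathfrak c}(Q)_l$. Consider the Mayer--Vietoris sequence
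\[
H^i_{\mathfrak b}(Q)\oplus H^i_{\mathfrak c}(Q)\to H^i_{\mathfrak b\cap\mathfrak c}(Q)\to H^{i+1}_{\mathfrak b+\mathfrak c}(Q).
\]
The last term vanishes for $i<m+n-1$. The module $H^i_{\mathfrak b}(Q)$ is non-zero only for $i=m$, and has weights $\le-m$. The module $H^i_{\mathfrak c}(Q)$ is non-zero only for $i=n$, and has weights $\ge n$. This proves the claim.

A basis element of weight $a$ contributes a summand $Q_{j-a}$ to $(E_i)_j$. By (2) and (3), $(E_i)_j$ therefore has depth at least $i$. The acyclicity lemma \cite[Lemme I.1.8]{PS} says that a bounded complex of finite modules over a noetherian local ring, with these depth bounds and with higher homology of finite length, has no higher homology.
\end{proof}

\end{document}
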